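\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\price}{\mathsf{Price}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Optimal Mechanisms for an Impatient Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who does not discount has until time $T$ to sell one item to a buyer who does. The buyer's private value has a known distribution on $n$ points. Deng, Mao, Sivan and Wang computed the best pricing curve in polynomial time, proved it optimal among non-adaptive mechanisms, and showed that adaptive mechanisms can earn much more. We find a mechanism that is optimal among \emph{all} mechanisms. It offers a menu of lotteries at time $0$ and one posted price at time $T$, and it can be computed in $O(n)$ time. We also compute the best pricing curve, to relative error $\eps$, in $O(n\log^3(n/\eps))$ time. Finally, we characterize the worst-case ratio between the two revenues exactly, and give a closed form for it that is correct to within an additive $1$ for every $n$ and $T$. Over all horizons, the worst ratio is $(1+o(1))\,n/\ln n$.
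\end{abstract}

\section{Introduction}
Delay can screen buyers. If the buyer discounts the future more heavily than the seller, a buyer with a high value will pay a premium to avoid waiting, and the seller can profit from a price that falls over time. This line of study goes back to \citet{Stokey79} and \citet{LandsbergerM85}. We work in the model of \citet{DMSW23}. A buyer with private value $v$ gets utility $e^{-t}(v-p)$ from buying at price $p$ at time $t\in[0,T]$. She may walk away at any moment. The seller knows the distribution of $v$ and maximizes undiscounted revenue.

\citet{DMSW23} give a polynomial-time algorithm for the best \emph{pricing curve}, that is, the best sequence of posted prices, and prove that no non-adaptive sequence of lottery menus earns more. They also show that pricing curves can be far from optimal once the menus may depend on the buyer's earlier choices. This leaves three questions. 1) What is the optimal mechanism, and can it be computed? 2) How fast can the best pricing curve be computed? 3) Exactly how much can a seller lose by using a pricing curve?

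\paragraph{Our results.} Let $v_1<\dots<v_n$ be the possible values, and put $D=e^T$ and $\rho=1-e^{-T}$.

First, we solve the seller's problem with no restriction on the mechanism (\cref{thm:ladder}). The optimal revenue is
\[
\max_{0=r_0<r_1<\dots<r_K}\ \sum_{k=1}^K \rho^{k-1}\,(r_k-r_{k-1})\,\Pr[v\ge r_k].
\]
It is earned by a \emph{ladder mechanism}: the buyer picks a lottery at time $0$, and if she loses, she is offered at time $T$ a price that depends on the lottery she picked. An optimal ladder can be found in $O(n)$ time. No regularity assumption is needed, and the formula extends to continuous distributions.

Second, we compute a pricing curve within a factor $1-\eps$ of the best one in $O(n\log^3(n/\eps))$ time (\cref{thm:fast}). The algorithm of \citet{DMSW23} makes a separate pass for each choice of the lowest value served, so it needs $\Omega(n^2)$ operations, and order $n^3$ in the worst case as written. It too finds its final prices by bisection.

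Third, we determine the worst-case ratio $G(n,T)$ between the optimal revenue and the revenue of the best pricing curve (\cref{thm:gap}). It equals the value of an explicit convex program in $n$ variables, and for all $n$ and $T$,
\[
\frac{D(1-\rho^n)}{1+T}\ \le\ G(n,T)\ \le\ 1+\frac{D(1-\rho^n)}{1+T}.
\]
\Cref{tab:gap} compares the consequences with the earlier bounds. In each of the three parameters studied before, we obtain the order of growth and the leading constant. In particular, the ratio is never linear in the support size.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Parameter & Earlier lower bound & Earlier upper bound & This paper\\
\hline\hline
$n$ & $\Omega(n/\log n)$ & $O(n)$ & $(1+o(1))\,n/\ln n$\\
\hline
$D=e^T$ & $\Omega(D/\log D)$ & $O(D)$ & $D/(1+\ln D)+O(1)$\\
\hline
$H=\ln(v_n/v_1)$ & $\Omega(H/\log^2 H)$ & $O(H)$ & $(1+o(1))\,H/\ln H$\\
\hline
\end{tabular}
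\caption{The worst-case revenue ratio. The earlier bounds are from \citet[Section~5]{DMSW23}. The lower bounds are stated there with $\tilde\Omega$; we list what their analysis gives.}
\label{tab:gap}
\end{table}

\paragraph{Challenges and techniques.} The buyer's utility function determines her \emph{discounted} payment, but the seller cares about the undiscounted one, so Myerson's payment identity does not give the revenue. We use a larger family of deviations: any value can imitate any other value and then leave early. These deviations bound the payment collected by each date from below, in terms of the convex conjugate of the utility function. Summation by parts and Jensen's inequality then eliminate all dates other than $0$ and $T$. The resulting bound compares the conjugate at a point and at its image under one affine map. Each orbit of this map gives a ladder, and the mechanism is dominated, value by value, by the average of these ladders.

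For pricing curves, the obstacle is that each choice of the lowest value served gives a different convex program with its own Lagrange multiplier. We show that all $n$ programs are solved by truncating a single upper envelope of hyperbolas. The envelope changes at most $n$ times as the multiplier varies, and the revenue and duration of a truncation can be evaluated in polylogarithmic time.

\paragraph{Conceptual contribution and significance.} The two classes of mechanisms use the horizon differently. A pricing curve must divide the time $T$ among all the distinctions it draws between values. A ladder uses the whole delay $T$ for every distinction, and spends allocation probability instead: each rung uses up a $1/D$ fraction of the probability that remains. A ladder can therefore draw about $D$ distinctions, while a pricing curve can draw about $1+T$. For a uniform value on $[0,1]$, the revenue of the best ladder falls short of the welfare by $\Theta(e^{-T/2})$, against $\Theta(1/T)$ for pricing curves (\cref{sec:continuous}).

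\paragraph{Related work comparison.} The closest work is \citet{DMSW23}, and we build on it in several places. The description of pricing curves in \cref{prop:schedule} is theirs. So are the square-root formula for the price of a group of values and the fact that groups only merge as time becomes scarcer; we rederive both in the form we need. Their separating example uses widely spaced values and lotteries at times $0$ and $T$, and their proof that revenue is at most welfare uses summation by parts. They do not identify the optimal adaptive mechanism, and we know of no later work that does.

\citet{Wang01} and \citet{Shneyerov14} describe optimal price paths under assumptions on the distribution. \citet{CEP18} study auctions with unequal discounting and no deadline. \citet{CCV24} show that prices and rationing are optimal in large markets among \emph{anonymous} mechanisms, which cannot condition on a buyer's past actions.

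\paragraph{Additional related work.} When a fresh item is sold to the same impatient buyer in every round, \citet{VD19} study optimal posted prices and \citet{Zuo26} studies the regret of menus. The latter uses the same imitate-and-leave constraints as we do. Those models do not have our constraint that the item is allocated only once, which is what produces the weights $\rho^{k-1}$. Our decomposition into ladders is a dynamic analogue of the classical fact that a static menu is a random posted price \citep{Myerson81}. Evaluating many sums through shared series expansions is the idea behind the fast multipole method \citep{GR87}.

\section{Preliminaries}
\label{sec:prelim}
\subsection{The Setting}
An instance consists of a horizon $T>0$, values $V=\{v_1<\dots<v_n\}$ given in sorted order, and probabilities $f(v_i)>0$. A buyer with value $0$ yields no revenue, so we take $v_1>0$. Write $S(x)=\Pr[v\ge x]$ and $S_i=S(v_i)$. Throughout, $D=e^T$ and $\rho=1-1/D$. Other continuous decreasing discount functions reduce to $e^{-t}$ by a change of time. The buyer is risk-neutral and breaks ties in the seller's favor. Running times count arithmetic operations, comparisons, square roots, exponentials and logarithms on real numbers.

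\subsection{Mechanisms}
A \emph{mechanism} is announced at time $0$ and runs in finitely many rounds, at times $0\le t_1\le\dots\le t_N\le T$. In each round the buyer takes an action. Depending on the history and on its own randomness, the mechanism may then allocate the item, collect a payment of either sign, and send a message. There are two restrictions:
\begin{itemize}
\item The item is allocated at most once.
\item The buyer may leave before any round, after which nothing is allocated or paid.
\end{itemize}
Suppose a strategy gets the item in round $k$ with probability $X_k$ and pays $P_k$ in expectation in that round. It gives value $v$ the utility $\sum_k e^{-t_k}(vX_k-P_k)$, and the seller receives $\sum_kP_k$. We assume that these expectations are finite and that best responses exist. Let $\opt$ be the supremum of the expected revenue over all mechanisms. This class contains the adaptive lottery mechanisms of \citet{DMSW23}, in which a null option is always available.

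\subsection{Pricing Curves}
A \emph{pricing curve} is a finite list of (time, price) pairs, of which the buyer accepts at most one. Let $\price$ be the optimal revenue of a pricing curve. By \citet[Theorem~3.1]{DMSW23}, $\price$ is also the optimal revenue of a sequence of lottery menus that do not depend on the history. So $\opt/\price$ measures the power of adaptivity.

A \emph{schedule with base $m$} is a vector $\p=(p_m,\dots,p_n)$ with $v_m=p_m\le\dots\le p_n$ and $p_i<v_i$ for $i>m$. Its revenue and its duration are
\begin{equation}\label{eq:schedule}
\rev(\p)=v_mS_m+\sum_{i>m}(p_i-p_{i-1})S_i,
\qquad
\tau(\p)=\sum_{i>m}\ln\frac{v_i-p_{i-1}}{v_i-p_i}=\sum_{i>m}\int_{p_{i-1}}^{p_i}\frac{dz}{v_i-z}.
\end{equation}
The next fact is from \citet[Section~4.1]{DMSW23}. We include a proof for completeness.

\begin{proposition}\label{prop:schedule}
$\price$ is the supremum of $\rev(\p)$ over schedules with $\tau(\p)\le T$. Such a schedule can be turned into a pricing curve with revenue at least $\rev(\p)$ in $O(n)$ time.
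\end{proposition}
\begin{proof}
Given $\p$, post $p_i$ at time $t_i$, where $t_n=0$ and $t_{i-1}=t_i+\ln\frac{v_i-p_{i-1}}{v_i-p_i}$. The advantage of offer $i$ over offer $i-1$ is nondecreasing in the value and vanishes at $v_i$. Hence offer $i$ is a best response for $v_i$.

Conversely, take a pricing curve, and let $v_m$ be the lowest value that buys. Every higher value $v_i$ has positive utility, so it buys, at some time $t_i$ and price $p_i<v_i$. Adding the incentive constraints between $v_{i-1}$ and $v_i$ gives $t_i\le t_{i-1}$. The constraint of $v_{i-1}$ then gives $p_{i-1}\le p_i$, and that of $v_i$ gives $t_{i-1}-t_i\ge\ln\frac{v_i-p_{i-1}}{v_i-p_i}$. So the integrals in \eqref{eq:schedule} sum to at most $T$. Replacing each $p_i$ by $\max\{p_i,v_m\}$ yields a schedule, does not lower the revenue, and does not increase the integrals.
\end{proof}

\section{Ladders Are Optimal Adaptive Mechanisms}
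\label{sec:ladder}
A \emph{ladder} is a finite or infinite bounded sequence $\rr$ of \emph{rungs} $r_1\le r_2\le\cdots$, with $r_1\ge r_0:=0$. Define
\[
\pay_\rr(v)=\sum_{k\ge1:\ r_k\le v}\rho^{k-1}(r_k-r_{k-1}),
\qquad
\rev(\rr)=\E[\pay_\rr(v)]=\sum_{k\ge1}\rho^{k-1}(r_k-r_{k-1})S(r_k).
\]

\begin{theorem}\label{thm:ladder}
For every instance, $\opt$ is the maximum of $\rev(\rr)$ over strictly increasing ladders with rungs in $V$. It is attained by an adaptive lottery mechanism that acts only at times $0$ and $T$ and can be computed in $O(n)$ time.
\end{theorem}

We first implement ladders, then show that they dominate every mechanism, and finally optimize over them.

\subsection{Ladder Mechanisms}
\begin{definition}\label{def:ladder}
The \emph{ladder mechanism} for $r_1\le\dots\le r_K$ offers $K$ options at time $0$. Option $k$ allocates the item with probability $1-\rho^{k-1}$. If it does, the buyer pays the average of $r_1,\dots,r_{k-1}$ with weights proportional to $1,\rho,\dots,\rho^{k-2}$. If it does not, she is offered the item at price $r_k$ at time $T$. Option $1$ serves as the null option at time $0$.
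\end{definition}

\begin{lemma}\label{lem:implement}
In the ladder mechanism, every value $v$ has a best response with expected payment $\pay_\rr(v)$.
\end{lemma}
\begin{proof}
We have $1-\rho^{k-1}=(1-\rho)\sum_{j<k}\rho^{j-1}$ and $e^{-T}=1-\rho$. So the utility from option $k$, followed by the best decision at time $T$, is
\[
(1-\rho)\Big[\sum_{j<k}\rho^{j-1}(v-r_j)+\rho^{k-1}(v-r_k)^+\Big]
\ \le\ (1-\rho)\sum_{j\le K}\rho^{j-1}(v-r_j)^+ .
\]
If $v<r_1$, it is optimal to buy nothing. Otherwise equality holds for the largest $k$ with $r_k\le v$. Choosing this option and accepting the offer at time $T$ costs
\begin{equation}\label{eq:pay}
(1-\rho)\sum_{j<k}\rho^{j-1}r_j+\rho^{k-1}r_k=\sum_{j\le k}\rho^{j-1}(r_j-r_{j-1})=\pay_\rr(v).
\end{equation}
\end{proof}

Under this response the buyer never pays more than her value. For finite $V$, the ties can be removed at an arbitrarily small loss: lower all rungs slightly, and add to the expected time-$0$ payment of option $k$ a much smaller surcharge proportional to $k-1$.

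\begin{example}
Let the value be uniform on $\{100,101,102\}$ and let $D=4$. \citet[Section~5]{DMSW23} show that $\price=100+\frac{7}{12}$ and give an adaptive mechanism with revenue $100+\frac{23}{36}$. The optimal ladder is $(100,101,102)$. Its three options are:
\begin{itemize}
\item wait, and buy at time $T$ for $100$;
\item win with probability $\frac14$ at price $100$, and otherwise buy at time $T$ for $101$;
\item win with probability $\frac7{16}$ at price $100+\frac37$, and otherwise buy at time $T$ for $102$.
\end{itemize}
Its revenue is $100+\frac34\cdot\frac23+\frac9{16}\cdot\frac13=100+\frac{11}{16}$.
\end{example}

\subsection{Every Mechanism Is Dominated by a Random Ladder}
The following lemma does not involve the value distribution.

\begin{lemma}\label{lem:dominate}
For every mechanism and every $M>0$ there is a random ladder $\rr$, with rungs in $[0,M]$, such that for each $v\in[0,M]$ the expected payment under any best response of $v$ is at most $\E_\rr[\pay_\rr(v)]$.
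\end{lemma}
\begin{proof}
By adding empty rounds, assume $t_1=0$ and $t_N=T$. Let $U(w)$ be the optimal utility of value $w$. It is nonnegative and nondecreasing. For real $q$, define
\[
c(q)=\sup_{w\in[0,M]}\big(qw-U(w)\big).
\]
The function $c$ is convex, nondecreasing and $M$-Lipschitz, and $c(q)=-U(0)\le0$ for $q\le0$. Let $\pi$ be its left derivative. Then $\pi$ is nondecreasing, takes values in $[0,M]$, and vanishes on $(-\infty,0]$.

\emph{Step 1: leaving early.} Fix $v$ and a best response, with allocation probabilities $X_k$ and expected payments $P_k$. Put
\[
Q_k=\sum_{l\le k}e^{-t_l}X_l,\qquad C_k=\sum_{l\le k}e^{-t_l}P_l,\qquad Q=Q_N\in[0,1].
\]
Any value $w$ can follow this strategy through round $k$ and then leave. Therefore $U(w)\ge wQ_k-C_k$ for all $w$, which says that $C_k\ge c(Q_k)$. Since $U(v)=vQ-C_N$, we also have $C_N\le c(Q)$, so $C_N=c(Q)$. Moreover $c(q)\ge qv-U(v)=c(Q)+v(q-Q)$ for all $q$. Thus $v$ is a subgradient of $c$ at $Q$, and
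\begin{equation}\label{eq:subgradient}
\pi(s)\le v\qquad\text{for all }s\le Q.
\end{equation}

\emph{Step 2: removing the intermediate dates.} The weights $\omega_k=(e^{t_{k+1}}-e^{t_k})/(D-1)$, for $k<N$, are nonnegative and sum to $1$. Summation by parts gives
\[
\sum_kP_k=DC_N-(D-1)\sum_{k<N}\omega_kC_k,
\qquad
\sum_kX_k=DQ-(D-1)\sum_{k<N}\omega_kQ_k .
\]
Since $\sum_kX_k\le1$, the second identity yields
\[
\sum_{k<N}\omega_kQ_k\ge\psi(Q),\qquad\text{where }\ \psi(q):=\frac{Dq-1}{D-1}=1-\frac{1-q}{\rho}.
\]
By Step 1, Jensen's inequality and the monotonicity of $c$, the first identity yields
\[
\sum_kP_k\le B(Q),\qquad\text{where }\ B(q):=D\,c(q)-(D-1)\,c(\psi(q)).
\]
The function $B$ is Lipschitz, $B(0)=c(0)\le0$, and $B'(s)=D\big(\pi(s)-\pi(\psi(s))\big)$ almost everywhere. This derivative is nonnegative on $[0,1]$, because $\psi(s)\le s$ there. Using \eqref{eq:subgradient}, we obtain
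\begin{equation}\label{eq:integral}
\sum_kP_k\ \le\ D\int_0^1\big(\pi(s)-\pi(\psi(s))\big)\,\mathbf 1[\pi(s)\le v]\,ds .
\end{equation}

\emph{Step 3: splitting into orbits.} For $y\in[\rho,1]$ and $k\ge0$, let $r_k(y)=\pi(1-\rho^{k-1}y)$. Then $r_0(y)=0$, and $\rr(y)=(r_k(y))_{k\ge1}$ is a ladder that does not depend on $v$. On the interval $[1-\rho^{k-1},1-\rho^k]$, substitute $s=1-\rho^{k-1}y$. Then $\pi(s)=r_k(y)$ and $\pi(\psi(s))=r_{k-1}(y)$. Summing over $k\ge1$, the right side of \eqref{eq:integral} becomes
\[
D\int_\rho^1\sum_{k\ge1}\rho^{k-1}\big(r_k(y)-r_{k-1}(y)\big)\,\mathbf 1[r_k(y)\le v]\,dy
=\frac1{1-\rho}\int_\rho^1\pay_{\rr(y)}(v)\,dy .
\]
So it suffices to take $y$ uniform on $[\rho,1]$.
\end{proof}

\subsection{A Linear-Time Algorithm}
\begin{proof}[Proof of \cref{thm:ladder}]
By \cref{lem:dominate} with $M=v_n$, no mechanism earns more than the supremum of $\rev(\rr)$ over ladders with rungs in $[0,v_n]$. Take such a ladder and round each rung up to the nearest point of $V$. For $v\in V$, this does not change the set of $k$ with $r_k\le v$. The left side of \eqref{eq:pay} is nondecreasing in the rungs, and so is its limit $(1-\rho)\sum_j\rho^{j-1}r_j$ when that set is infinite. Hence no payment falls. Next delete repeated rungs. This keeps the nonzero increments and moves them to positions with weakly larger weights. We are left with a strictly increasing ladder in $V$, and \cref{lem:implement} implements it. This proves the formula.

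To maximize, put $v_0=0$. Let $W_i$ be the largest value of $\sum_k\rho^{k-1}(r_k-r_{k-1})S(r_k)$ over strictly increasing sequences in $V$ that start from $r_0=v_i$. Then $W_n=0$, $\opt=W_0$, and
\[
W_i=\max_{j>i}L_j(v_i),\qquad\text{where }\ L_j(x)=(v_j-x)S_j+\rho W_j .
\]
We evaluate this for $i=n-1,\dots,0$ by the standard method of keeping the upper envelope of the lines $L_j$ in a double-ended queue. Each new line has a smaller slope than all earlier ones. It therefore enters at the left end, after the lines it makes redundant are removed from that end. The query points decrease, so a line that is optimal only to the right of the current query is removed from the right end for good. Each line enters and leaves at most once, so the total time is $O(n)$. The maximizers give the ladder, and prefix sums give its menu.
\end{proof}

\section{Optimal Pricing Curves in Near-Linear Time}
\label{sec:pricing}
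\begin{theorem}\label{thm:fast}
For every instance and every $\eps\in(0,\frac12]$, a pricing curve with revenue at least $(1-\eps)\,\price$ can be computed in $O(n\log^3(n/\eps))$ time.
\end{theorem}

\subsection{One Envelope for All Bases}
Fix a multiplier $\lambda>0$. For $i\le n$, let
\[
h_i(z)=S_i-\frac{\lambda}{v_i-z}\quad\text{if }z<v_i,\qquad h_i(z)=-\infty\quad\text{otherwise}.
\]
Let $h_{n+1}\equiv0$, $S_{n+1}=0$, and $h=\max_{i\le n+1}h_i$. For $i<j$, the difference $h_i-h_j$ strictly decreases from $S_i-S_j>0$ to $-\infty$ on $(-\infty,v_i)$. So there is a crossing point $z_{ij}<v_i$ such that $h_i(z)>h_j(z)$ if and only if $z<z_{ij}$. Solving for it gives
\begin{equation}\label{eq:cross}
z_{ij}=v_i-\frac{v_j-v_i}{2}\Big(\sqrt{1+\kappa_{ij}\lambda}-1\Big)\quad(j\le n),
\qquad
z_{i,n+1}=v_i-\frac{\lambda}{S_i},
\end{equation}
where $\kappa_{ij}=4/\big((S_i-S_j)(v_j-v_i)\big)$. We also set $\kappa_{i,n+1}=0$. Define
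\[
\zeta_i=\max_{j\le i}\ \min_{k>i}\ z_{jk}\quad(1\le i\le n),\qquad \zeta_0=-\infty,\qquad\zeta_{n+1}=+\infty .
\]
Then $z<\zeta_i$ if and only if the largest index attaining $h(z)$ is at most $i$. Hence the $\zeta_i$ are nondecreasing in $i$, and this largest index is $i$ exactly on $[\zeta_{i-1},\zeta_i)$. Also, for $1\le i\le n$, we have $\zeta_i<v_i$, and $\zeta_i$ is continuous in $\lambda$.

Let $\p^{m,\lambda}$ be the schedule with base $m$ and prices $p_i=\max\{v_m,\zeta_i\}$. Denote its revenue by $R_m(\lambda)$ and its duration by $\tau_m(\lambda)$. Both are continuous in $\lambda$.

\begin{lemma}\label{lem:lagrange}
Every schedule $\p$ with base $m$ and $\tau(\p)\le T$ satisfies
\[
\rev(\p)\le R_m(\lambda)+\lambda\big(T-\tau_m(\lambda)\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:schedule} and $h\ge0$, every schedule $\p$ with base $m$ satisfies
\[
\rev(\p)-\lambda\tau(\p)=v_mS_m+\sum_{i>m}\int_{p_{i-1}}^{p_i}h_i(z)\,dz\ \le\ v_mS_m+\int_{v_m}^\infty h(z)\,dz .
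\]
Equality holds for $\p^{m,\lambda}$, since $h=h_i$ on $[\zeta_{i-1},\zeta_i)$ and $h=0$ on $[\zeta_n,\infty)$.
\end{proof}

\subsection{The Evolution of the Envelope}
Call $i$ \emph{active} at $\lambda$ if $\zeta_{i-1}<\zeta_i$. The indices $1$ and $n+1$ are always active. If $i<j$ are consecutive active indices, then $\zeta_i=\dots=\zeta_{j-1}=z_{ij}$.

\begin{lemma}\label{lem:history}
In $O(n\log n)$ time we can compute a sequence of deletions from the list $(1,\dots,n+1)$ such that, for every $\lambda>0$, the active indices are those remaining after some prefix of the sequence. Given $\lambda$, this prefix can be found in $O(\log n)$ time.
\end{lemma}
\begin{proof}
For $i<j\le n$, let $\sigma_{ij}=(S_i-S_j)/(v_j-v_i)$ and $g_{ij}(z)=\sigma_{ij}(v_j-z)$. Let $g_{i,n+1}(z)=S_i$. In both cases $z_{ij}$ is the solution below $v_i$ of $(v_i-z)g_{ij}(z)=\lambda$. So, for $i<j<k$, we have $z_{ij}<z_{jk}$ if and only if $(v_j-z)g_{jk}(z)>\lambda$ at $z=z_{ij}$. Equivalently,
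\[
\frac{g_{jk}(z)}{v_i-z}>\sigma_{ij}\qquad\text{at }z=z_{ij}.
\]
The left side is increasing in $z$ and tends to infinity as $z\uparrow v_i$. As $\lambda$ grows from $0$, the point $z_{ij}$ decreases from $v_i$ to $-\infty$. Hence there is a threshold $\lambda_{ijk}\in(0,\infty]$ such that $z_{ij}<z_{jk}$ if and only if $\lambda<\lambda_{ijk}$. It is found in constant time by solving a linear equation in $z$. If $j$ is active, then $z_{ij}\le\zeta_{j-1}<\zeta_j\le z_{jk}$. So $j$ is inactive whenever $\lambda\ge\lambda_{ijk}$.

Keep the consecutive triples of the list in a heap, keyed by their thresholds. While some key is finite, delete the middle index of a triple with the smallest key. This takes $O(n\log n)$ time.

Fix $\lambda$, and consider the first moment at which no key in the heap is at most $\lambda$. It can be found by binary search on the running maxima of the keys removed. Every index deleted so far is inactive, so the list contains all active indices. The crossing points of consecutive members of the list are strictly increasing. So each member is, on some open interval, the unique maximizer of $h_i(z)$ within the list. The largest maximizer among all indices is active, and so belongs to the list. Thus every member is active.
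\end{proof}

The same deletions serve all bases. Fix $m$ and $\lambda$, and consider the pairs $(i,j)$ of consecutive active indices with $z_{ij}>v_m$. They form a suffix of the list of consecutive pairs. If there are none, then $R_m(\lambda)=v_mS_m$ and $\tau_m(\lambda)=0$. Otherwise let $i^*$ be the left index of the first one. Regrouping \eqref{eq:schedule} gives
\begin{equation}\label{eq:sums}
R_m(\lambda)=v_m(S_m-S_{i^*})+\sum_{(i,j)}\phi_{ij}(\lambda),
\qquad
\tau_m(\lambda)=\ln(v_{i^*}-v_m)+\sum_{(i,j)}\theta_{ij}(\lambda),
\end{equation}
where the sums run over these pairs, and
\[
\phi_{ij}=(S_i-S_j)z_{ij},\qquad
\theta_{ij}=\ln\frac{v_j-z_{ij}}{v_i-z_{ij}}\quad(j\le n),\qquad
\theta_{i,n+1}=\ln\frac{S_i}{\lambda}.
\]
Differentiating with \eqref{eq:cross} gives, in all cases,
\begin{equation}\label{eq:derivatives}
\phi_{ij}'(\lambda)=-\frac1{\sqrt{1+\kappa_{ij}\lambda}},\qquad
\theta_{ij}'(\lambda)=-\frac1{\lambda\sqrt{1+\kappa_{ij}\lambda}} .
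\end{equation}
Each $z_{ij}$ is monotone in $\lambda$, so the set of pairs in \eqref{eq:sums} changes finitely many times. There are at most $n$ pairs and $\tau_m$ is continuous. Therefore
\begin{equation}\label{eq:lipschitz}
|\tau_m(\alpha)-\tau_m(\beta)|\le n\ln(\beta/\alpha)\qquad\text{for }0<\alpha\le\beta .
\end{equation}

\subsection{The Algorithm}
Suppose first that $T\ge n\ln(1/\eps)$. The schedule with $p_1=v_1$ and $p_i=(1-\eps)v_i+\eps p_{i-1}$ has duration $(n-1)\ln(1/\eps)$. It earns at least $(1-\eps)\E[v]\ge(1-\eps)\price$, so we may output it. From now on assume $T<n\ln(1/\eps)$.

Scale the values so that $\max_iv_iS_i=1$. Then $\price\ge1$. At $\lambda=1$, \eqref{eq:cross} gives $\zeta_n\le0$, so $\tau_m(1)=0$ for every $m$. Put
\[
\eta=\eps/5,\qquad\lambda_{\min}=\eta/(1+T),\qquad\ell=\log_2(n/\eps),
\]
and note that $\ln(1/\lambda_{\min})=O(\ell)$.

\begin{lemma}\label{lem:oracle}
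After $O(n\ell^3)$ preprocessing time, given any $m$ and $\lambda\in[\lambda_{\min},1]$, we can compute in $O(\ell^2)$ time estimates $\tilde R_m(\lambda)$ and $\tilde\tau_m(\lambda)$ of $R_m(\lambda)$ and $\tau_m(\lambda)$ with additive error at most $\eta$.
\end{lemma}
\begin{proof}
Take the $O(\ell)$ powers of $4/5$ in $[\lambda_{\min},1]$ as \emph{centers}. Every query $\lambda$ is within $\mu/4$ of a center $\mu$. On the complex disc $|\lambda-\mu|\le\mu/2$, the real part of $1+\kappa_{ij}\lambda$ is at least $1$. So both derivatives in \eqref{eq:derivatives} are analytic there, with modulus at most $2/\mu$. By Cauchy's estimate, their $k$-th Taylor coefficients at $\mu$ have modulus at most $(2/\mu)^{k+1}$. Hence, for $|\lambda-\mu|\le\mu/4$, the degree-$d$ Taylor polynomials of $\phi_{ij}$ and $\theta_{ij}$ have error at most
\[
\sum_{k\ge d}(2/\mu)^{k+1}(\mu/4)^{k+1}=2^{-d}.
\]
With $d=\lceil\log_2(n/\eta)\rceil$, each sum in \eqref{eq:sums} is approximated within $\eta$.

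At most $2n$ pairs are ever consecutive in \cref{lem:history}. For one pair and one center, the polynomials take $O(d^2)$ time to compute, by multiplying binomial series and integrating. This is $O(n\ell^3)$ in total.

For each center, build a balanced binary tree with leaves $1,\dots,n$. Leaf $i$ holds the pair formed by $i$ and its successor in the current list, and is empty if $i$ has been deleted. Each node stores the rightmost pair below it, and the sums of the $\phi$-polynomials and of the $\theta$-polynomials below it. A deletion changes two leaves. We keep every version of the tree by copying the paths to these leaves \citep{DSST89}, at a cost of $O(d\log n)$ per deletion. This is again $O(n\ell^3)$ in total.

To answer a query, select the center, and select the version by \cref{lem:history}. Descend from the root, going left exactly when the left child has a rightmost pair and this pair satisfies $z_{ij}(\lambda)>v_m$. The descent finds $i^*$, if it exists, and $O(\log n)$ nodes that partition the pairs in \eqref{eq:sums}. Evaluating their polynomials takes $O(d\log n)$ time.
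\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
Build the structure of \cref{lem:oracle}\;
\For{$m=1,\dots,n$}{
  $(\alpha,\beta)\gets(\lambda_{\min},1)$\;
  \While{$\ln(\beta/\alpha)>\eta/n$}{
    $\lambda\gets\sqrt{\alpha\beta}$\;
    \leIf{$\tilde\tau_m(\lambda)\le T-\eta$}{$\beta\gets\lambda$}{$\alpha\gets\lambda$}
  }
  $\beta_m\gets\beta$\;
}
\Return $\p^{m,\beta_m}$ for an $m$ that maximizes $\tilde R_m(\beta_m)$\;
\caption{Near-linear algorithm for the optimal pricing curve}\label{alg:fast}
\end{algorithm}

\begin{proof}[Proof of \cref{thm:fast}]
Run \cref{alg:fast}. Each bisection makes $O(\ell)$ queries, and the final schedule is computed exactly from the active list in $O(n)$ time. The total time is $O(n\ell^3)$.

Throughout the bisection for $m$, we have $\tau_m(\beta)\le T$, so the output is feasible. Also, either $\alpha=\lambda_{\min}$ or $\tau_m(\alpha)>T-2\eta$. If the first case holds at termination, then $\beta\le2\lambda_{\min}$, so $\beta T\le2\eta$. If the second holds, then $\tau_m(\beta)>T-3\eta$ by \eqref{eq:lipschitz}, and $\beta\le1$. In both cases $\beta\big(T-\tau_m(\beta)\big)\le3\eta$. By \cref{lem:lagrange}, no feasible schedule with base $m$ earns more than $R_m(\beta_m)+3\eta$. Choosing $m$ by the estimates loses at most $2\eta$ more. By \cref{prop:schedule}, the revenue is at least $\price-5\eta\ge(1-\eps)\price$.
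\end{proof}

\section{The Power of Adaptivity}
\label{sec:gap}
Let $G(n,T)$ be the supremum of $\opt/\price$ over instances with horizon $T$ and at most $n$ values. For a nonnegative vector $a=(a_1,\dots,a_n)$, define
\[
\|a\|_T=\max\Big\{a_m+\sum_{k>m}a_k\big(1-e^{-\Delta_k}\big)\ :\ 1\le m\le n,\ \ \Delta_k\ge0,\ \ \sum_k\Delta_k\le T\Big\}.
\]
This is a maximum of linear functions of $a$, so it is convex. Let $A=\sum_{k=1}^n\rho^{k-1}=D(1-\rho^n)$.

\begin{theorem}\label{thm:gap}
For all $n\ge1$ and $T>0$,
\[
G(n,T)=\max\Big\{\sum_{k=1}^n\rho^{k-1}a_k\ :\ a\ge0,\ \|a\|_T\le1\Big\},
\qquad\text{and}\qquad
\frac{A}{1+T}\le G(n,T)\le1+\frac{A}{1+T}.
\]
\end{theorem}

The additive constant $1$ cannot be lowered, since $G(1,T)=1$ and $1/(1+T)\to0$. The proof uses three lemmas. The first two bound $\price$ from below and from above by the same norm.

\begin{lemma}\label{lem:lower}
Let $r_1<\dots<r_K$ be a ladder in $V$. Put $a_k=(r_k-r_{k-1})S(r_k)$ for $k\le K$, and $a_k=0$ for $k>K$. Then $\price\ge\|a\|_T$.
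\end{lemma}
\begin{proof}
Fix $m\le K$ and numbers $\Delta_k\ge0$ with sum at most $T$. Let $u_m=r_m$, and for $m<k\le K$ let
\[
u_k=u_{k-1}+(r_k-u_{k-1})(1-e^{-\Delta_k}).
\]
By induction, $u_{k-1}\le u_k<r_k$ for $k>m$. Charge each value $v_i\ge r_m$ the price $u_k$, where $k$ is the largest index with $r_k\le v_i$. This is a schedule of duration $\sum_{m<k\le K}\Delta_k\le T$. Since $u_{k-1}\le r_{k-1}$, its revenue is
\[
r_mS(r_m)+\sum_{m<k\le K}(u_k-u_{k-1})S(r_k)\ \ge\ a_m+\sum_{k>m}a_k(1-e^{-\Delta_k}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
In every instance, $\price\le\|(v_1S_1,\dots,v_nS_n)\|_T\le(1+T)\max_kv_kS_k$.
\end{lemma}
\begin{proof}
Given a feasible schedule, put $\Delta_k=\ln\frac{v_k-p_{k-1}}{v_k-p_k}$. Then
\[
p_k-p_{k-1}=(v_k-p_{k-1})(1-e^{-\Delta_k})\le v_k(1-e^{-\Delta_k}).
\]
Substituting in \eqref{eq:schedule} gives the first inequality. The second follows from $1-e^{-\Delta}\le\Delta$.
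\end{proof}

\begin{lemma}\label{lem:dual}
Every $a\ge0$ satisfies $\sum_k\rho^{k-1}a_k\le\big(1+\frac{A}{1+T}\big)\|a\|_T$.
\end{lemma}
\begin{proof}
Let $\gamma=(1+T)/(1+T+A)$ and $w_k=\gamma\rho^{k-1}\le\gamma<1$. We must show that $\sum_kw_ka_k\le\|a\|_T$. If $\sum_kw_k\le1$, this follows from $\max_ka_k\le\|a\|_T$.

Otherwise let $L$ be the first index with $\sum_{k\le L}w_k>1$, and let $\xi=1-\sum_{k<L}w_k\in[0,w_L)$. Choose $m$ at random, equal to $k$ with probability $w_k$ for $k<L$, and equal to $L$ with probability $\xi$. Set
\[
\Delta_k=0\quad(k<L),\qquad\Delta_L=\ln\frac{1-\xi}{1-w_L},\qquad\Delta_k=\ln\frac1{1-w_k}\quad(k>L).
\]
We use $\ln\frac1{1-w_k}\le\frac{w_k}{1-\gamma}$ and $\ln(1-\xi)\le-\xi$ to get
\[
\sum_k\Delta_k\le\sum_{k\ge L}\frac{w_k}{1-\gamma}+\sum_{k<L}w_k-1\le\frac{\gamma A}{1-\gamma}-1=T .
\]
So $a_m+\sum_{k>m}a_k(1-e^{-\Delta_k})\le\|a\|_T$ for every $m$. Take the expectation over $m$. The coefficient of $a_k$ is $w_k$ for $k<L$. It is $1-e^{-\Delta_k}=w_k$ for $k>L$, and it is $\xi+(1-\xi)(1-e^{-\Delta_L})=w_L$ for $k=L$.
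\end{proof}

\begin{proof}[Proof of \cref{thm:gap}]
Let $\Gamma$ be the value of the program. Take an instance with at most $n$ values, and let $a$ be the vector that \cref{lem:lower} associates with an optimal ladder. By \cref{thm:ladder},
\[
\opt=\sum_k\rho^{k-1}a_k\le\Gamma\|a\|_T\le\Gamma\cdot\price .
\]

Conversely, let $a$ have positive entries. For large $b$, take $v_k=b^{k-1}$ and $S_k=a_k/(a_1b^{k-1})$. The $S_k$ decrease strictly from $S_1=1$, so they define a distribution. \Cref{lem:upper} gives $\price\le\|a\|_T/a_1$. The ladder $(v_1,\dots,v_n)$ earns at least $(1-1/b)\sum_k\rho^{k-1}a_k/a_1$. Letting $b\to\infty$, and using continuity in $a$, we get $G(n,T)\ge\Gamma$.

Finally, the all-ones vector has norm at most $1+T$, so $\Gamma\ge A/(1+T)$. \Cref{lem:dual} gives the upper bound on $\Gamma$.
\end{proof}

We can now read off the ratio in terms of each parameter separately.

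\begin{theorem}\label{thm:asymptotics}
The supremum of $\opt/\price$ is
\begin{enumerate}
\item between $\frac{D}{1+\ln D}$ and $1+\frac{D}{1+\ln D}$, over instances with $e^T=D$;
\item $(1+o(1))\,n/\ln n$ as $n\to\infty$, over instances with at most $n$ values;
\item $(1+o(1))\,H/\ln H$ as $H\to\infty$, over instances with $\ln(v_n/v_1)\le H$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the bounds $n(1-n/D)\le A\le\min\{n,D\}$ and the fact that $x/(1+\ln x)$ is increasing for $x\ge1$. Part 1 follows from \cref{thm:gap}, since $A\to D$ as $n\to\infty$.

For part 2, we have $A/(1+T)\le n/(1+\ln n)$ both when $D\le n$ and when $D\ge n$. For $D=n\ln n$, we have $A=(1-o(1))n$ and $1+T=(1+o(1))\ln n$.

For the upper bound in part 3, if $D\le H$, then part 1 bounds the ratio by $1+H/\ln H$. If $D>H$, put $\alpha=T/(T+H)$ and take the schedule with base $1$ and $p_i=\max\{v_1,\alpha v_i\}$. For $z\in[p_{i-1},p_i)$ we have $v_i>z/\alpha$. So, by \eqref{eq:schedule}, the duration is at most
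\[
\frac{\alpha}{1-\alpha}\int_{v_1}^{v_n}\frac{dz}{z}\le T .
\]
The revenue is at least $\alpha\E[v]$, and $\E[v]\ge\opt$ by \cref{thm:ladder}. The ratio is therefore at most $1+H/T\le1+H/\ln H$.

For the lower bound, take $n=\lfloor H\ln H\rfloor$, $D=H\ln^2H$, $v_k=e^{(k-1)/\ln H}$ and $S_k=1/v_k$. \Cref{lem:upper} gives $\price\le1+T=(1+o(1))\ln H$. The ladder $(v_1,\dots,v_n)$ earns at least $(1-e^{-1/\ln H})A=(1-o(1))H$.
\end{proof}

\section{Continuous Distributions}
\label{sec:continuous}
The characterization of the optimal mechanism does not need a finite support.

\begin{theorem}\label{thm:continuous}
For every value distribution on a bounded interval $[0,M]$, $\opt$ is the supremum of $\rev(\rr)$ over ladders. Ladder mechanisms with $K$ options come within $\rho^KM$ of it.
\end{theorem}
\begin{proof}
\Cref{lem:dominate} gives the upper bound. Keeping the first $K$ rungs of a ladder in $[0,M]$ loses at most $\rho^K\sum_{k>K}(r_k-r_{k-1})\le\rho^KM$. \Cref{lem:implement} implements the truncated ladder.
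\end{proof}

\begin{example}
Let $v$ be uniform on $[0,1]$. Put $y_k=1-r_k$, so that $\rev(\rr)=\sum_k\rho^{k-1}(y_{k-1}-y_k)y_k$. The number $c=1/\big(2+2e^{-T/2}\big)$ satisfies $4c(1-\rho c)=1$. Therefore
\[
(y_{k-1}-y_k)y_k=c\,y_{k-1}^2-\rho c\,y_k^2-c\Big(y_{k-1}-\frac{y_k}{2c}\Big)^2 .
\]
Multiplying by $\rho^{k-1}$ and summing shows that $\rev(\rr)\le c$, with equality for $y_k=(2c)^k$. Hence
\[
\opt=\frac{1}{2\,(1+e^{-T/2})},\qquad\text{with optimal rungs}\qquad r_k=1-\big(1+e^{-T/2}\big)^{-k}.
\]
The best pricing curve earns $\frac{T+2}{2T+8}$ \citep[Section~4.4]{DMSW23}. Both revenues rise from $\frac14$ to the welfare $\frac12$ as $T$ grows. The shortfall of the pricing curve is $1/(T+4)$, while that of the optimal mechanism is less than $e^{-T/2}/2$.
\end{example}

\end{document}
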